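\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\conn}{\operatorname{conn}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}

\title{Local search for $k$-means and $k$-median in Euclidean and
minor-free metrics has a short analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cohen-Addad, Klein and Mathieu that
local search with swaps of size $1/\eps^{O(1)}$ is a $(1+\eps)$-approximation
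for $k$-median and $k$-means, both in Euclidean space of bounded dimension and
in graphs that exclude a fixed minor. The proof covers every fixed power of the
distance, as well as uniform facility location, and it extends to doubling
metrics. One inequality handles all clients in all of these settings. The only
theorem used without proof is the separator theorem of Alon, Seymour and Thomas.
\end{abstract}

\section{Introduction}

This paper concerns the performance of local search for $k$-median, $k$-means
and uniform facility location. In 2016, Cohen-Addad, Klein and
Mathieu~\cite{CKM} showed that swapping $1/\eps^{O(1)}$ centers at a time gives
a $(1+\eps)$-approximation in low-dimensional Euclidean space and in minor-free
graphs. Independently, Friggstad, Rezapour and Salavatipour~\cite{FRS} analyzed
the same algorithm in doubling metrics, with larger swaps.

The algorithm is simple, but both analyses are long. They cut a locally optimal
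solution and a globally optimal one into small pieces and test the swaps that
the pieces suggest. The delicate point is that a test may not use more than $k$
centers. Meeting this constraint leads, in both papers, to several classes of
clients, each with its own reassignment rule.

We give an analysis in which the clients need no classification. Each client
asks for just one thing: that some piece contain a nearby local center together
with a nearby global center. Separators meet this request for most centers.
For the others, those that form isolated pairs, it follows from the triangle
inequality.

\subsection{Results}

We are given a set $C$ of $n$ \emph{clients} in a metric space, and a fixed
exponent $p\ge1$. Centers may be placed at any points of the space. The
\emph{connection cost} of a set $S$ of centers is
\[
  \conn(S)=\sum_{c\in C}\dist(c,S)^p .
\]
In \emph{$k$-clustering} we minimize $\cost(S)=\conn(S)$ subject to $|S|\le k$.
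This is $k$-median for $p=1$ and $k$-means for $p=2$. The algorithm is the one
studied in~\cite{CKM}.

\begin{algorithm}[ht]
\caption{Local search, with parameters $\eps$ and $s$}\label{alg}
\begin{algorithmic}[1]
\State $S\gets$ any set of $k$ points
\While{$\cost(S)>0$ and some $S'$ has $|S'|\le k$, $|S\triangle S'|\le s$ and
  $\cost(S')\le(1-\frac{\eps}{n})\cost(S)$}
\State $S\gets S'$
\EndWhile
\State \Return $S$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Euclidean spaces]\label{thm:euclid}
Fix $p$ and $d$. There is a constant $a$ such that, for all $0<\eps<1/2$ and
$s\ge1/\eps^{a}$, the output of Algorithm~\ref{alg} in $\R^d$ costs at most
$1+\eps$ times the optimum. The same holds in every metric space of doubling
dimension at most $d$.
\end{theorem}

A connected graph with nonnegative edge lengths is viewed as a metric space on
its vertices, under the shortest-path distance. A minor-closed family is
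\emph{nontrivial} if it omits some graph.

\begin{theorem}[Graphs]\label{thm:graphs}
Fix $p$ and a nontrivial minor-closed family $\mathcal K$. There is a constant
$a$ such that, for all $0<\eps<1/2$ and $s\ge1/\eps^{a}$, the output of
Algorithm~\ref{alg} on any edge-weighted graph of $\mathcal K$ costs at most
$1+\eps$ times the optimum.
\end{theorem}

Specifically, $s=O(\eps^{-2(p+2)(d+1)})$ suffices in Theorem~\ref{thm:euclid}
and $s=O(\eps^{-4(p+1)})$ in Theorem~\ref{thm:graphs}. Here and below, implied
constants depend only on $p$ and on $d$ or $\mathcal K$. Since $1/\eps>2$, they
can be absorbed into the exponent. As the algorithm is unchanged, the discussion
of its implementation and running time in~\cite{CKM} applies as it stands.

In \emph{uniform facility location} the number of centers is free and each one
costs $f>0$, so $\cost(S)=f|S|+\conn(S)$. Local search is then
Algorithm~\ref{alg} with an arbitrary nonempty initial set and without the test
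$|S'|\le k$.

\begin{theorem}[Facility location]\label{thm:FL}
Fix $p$ and a nontrivial minor-closed family $\mathcal K$. There is a constant
$a$ such that, for all $0<\eps<1/2$ and $s\ge a/\eps^{2}$, the following holds
for graphs of $\mathcal K$ with $n\ge2$ clients. If the output of local search
has at most $n$ centers, then it costs at most $1+\eps$ times the optimum.
\end{theorem}

The bound on the size of the output is ensured by closing the centers that
serve no client, initially and after each step.\footnote{The two provisos are
not stated in~\cite{CKM}, but they cannot be dropped. A solution with more than
$sn/\eps$ centers, including one at every client, passes the stopping test. For
$n=1$ the test tolerates a ratio arbitrarily close to $1/(1-\eps)$.
Theorems~\ref{thm:euclid} and~\ref{thm:graphs} need no proviso.}

\subsection{Related work}

In general metrics, local search gives constant-factor approximations for
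$k$-median and $k$-means~\cite{Arya,Kanungo}. Approximation schemes that use
$(1+\eps)k$ centers in Euclidean space were given by Cohen-Addad and
Mathieu~\cite{CM} and by Bandyapadhyay and Varadarajan~\cite{BV}. The analysis
of Friggstad et al.~\cite{FRS} filters the two solutions, pairs up some centers,
builds nets around them and samples a random partition. The swap size stated
there for $k$-means is $d^{O(d)}\eps^{-O(d/\eps)}$. That analysis also allows
nonuniform opening costs, which we do not treat.

The closest work is~\cite{CKM} itself, and we keep its outline: contract Voronoi
cells, divide the resulting graph, delete a few global centers to make room for
the boundary, and group the regions into feasible swaps. Several other
ingredients are also borrowed.
\begin{itemize}
\item Analyzing local search through an \emph{exchange graph} with small
separators is the method of Mustafa and Ray~\cite{MR} and of Chan and
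Har-Peled~\cite{CH}. Lemma~\ref{lem:cover} is a weak form of Frederickson's
$r$-division~\cite{Fred,HKRS}.
\item Our isolated pairs are a variant of the \emph{well-separated pairs} that
Fichtenberger, Lattanzi, Norouzi-Fard and Svensson~\cite{FLNS} introduced for
consistent clustering; see also~\cite{BCF}. They showed that when few centers
are paired, many can be deleted at a constant-factor loss.
Theorem~\ref{thm:delete} is a version of that statement with a small loss.
\item Our exchange graph for $\R^d$ is built from farthest-first
orderings~\cite{Gonzalez}. It is a bipartite relative of the spanners with small
separators in~\cite{AH,LT}, and we cut it by the smallest-ball argument, as
in~\cite{HP}.
\item Regrouping regions to respect a cardinality constraint appears
in~\cite{CM} and~\cite{CDRS}. Lemma~\ref{lem:balance} is a classical fact about
zero-sum sequences.
\end{itemize}
What we add is the observation that distance-based pairs and exchange graphs
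meet one and the same condition, Definition~\ref{def:division}, and that this
condition is all the cost analysis needs.

\section{Techniques}

Throughout, $\calL$ and $\calG$ are finite nonempty sets of centers, which will
be the local and the global solution. We treat them as disjoint: a point that
lies in both gives two centers at distance zero. We fix
\[
  \gamma=\frac{\eps}{40\cdot2^p},
\]
and for each client $c$ we write
\[
  \ell_c=\dist(c,\calL)^p,\qquad g_c=\dist(c,\calG)^p,\qquad
  D_c=\max\{\dist(c,\calL),\dist(c,\calG)\}.
\]

\subsection{$r$-divisions of a pair of solutions}

\begin{definition}\label{def:division}
A \emph{witness} for a client $c$ is a pair of centers $u\in\calL$, $v\in\calG$
that are both within distance $(1+\gamma)D_c$ of $c$. An \emph{$r$-division} of
$(\calL,\calG)$ is a family of nonempty subsets of $\calL\cup\calG$, called
\emph{regions}, each of size at most $r$, such that
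\begin{enumerate}
\item every center lies in some region, and
\item every client has a witness that is contained in some region.
\end{enumerate}
Its \emph{overlap} is $\sum_R|R|-|\calL|-|\calG|$, where $R$ ranges over the
regions.
\end{definition}

It may look wasteful to offer a client only the \emph{larger} of its two
distances. But if one test swap really sends the client that far, another gives
it the smaller distance, and the maximum and the minimum of $\ell_c$ and $g_c$
add up to $\ell_c+g_c$. This is the entire cost analysis
(Lemma~\ref{lem:cost}). The geometry enters only through the following theorem.

\begin{theorem}\label{thm:division}
For $0<\delta\le1$, every pair $(\calL,\calG)$ has an $r$-division of overlap at
most $\delta(|\calL|+|\calG|)$, for an integer $r\ge2$ with
\begin{enumerate}
\item[(a)] $r=O(\delta^{-2})$ in graphs of $\mathcal K$;
\item[(b)] $r=O((\gamma\delta)^{-(d+1)})$ in $\R^d$ and in doubling dimension
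at most $d$.
\end{enumerate}
\end{theorem}

\subsection{Isolation}

The overlap bounds the number of extra centers that the test swaps use. Facility
location can pay for them. For $k$-clustering we must make room by deleting
centers of $\calG$, and some centers are too expensive to delete.

For $v\in\calG$, let $\sigma(v)$ be the distance from $v$ to the nearest other
center of $\calG$ (infinite if there is none). Let $B(v)$ be the open ball of
radius $\sigma(v)/2$ around $v$. These balls are pairwise disjoint, because
$\sigma(v)/2+\sigma(v')/2\le\dist(v,v')$ for $v\ne v'$.

\begin{definition}\label{def:isolated}
Centers $u\in\calL$ and $v\in\calG$ form an \emph{isolated pair} if $u$ is the
only center of $\calL$ in $B(v)$ and $\dist(u,v)<\gamma\sigma(v)/4$. A center
that belongs to no isolated pair is \emph{unpaired}.
\end{definition}

Since the balls are disjoint, so are the isolated pairs. We will see that each
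of them can be a region by itself, contributing no overlap. So the overlap is a
small fraction of the number of unpaired centers, and that many centers can be
deleted cheaply.

\begin{theorem}\label{thm:delete}
In any metric space, suppose that $|\calL|=|\calG|$ and that each of the two
sets has $m$ unpaired centers. Let $\delta=\frac{\gamma}{8}(\frac{\gamma}{9})^p$.
There is a set $S_0$ of $\lfloor2\delta m\rfloor$ unpaired centers of $\calG$
such that
\[
  \conn(\calG-S_0)\le\conn(\calG)+\gamma\bigl(\conn(\calL)+\conn(\calG)\bigr).
\]
\end{theorem}

In~\cite{CKM}, isolation is defined by counting the clients that clusters share,
and it has a one-to-many variant. The clients that are not shared then need two
reassignment lemmas and a five-way case analysis, and the deletion theorem needs
a fractional reassignment. None of this arises with
Definition~\ref{def:isolated}. The slack $\gamma$ in
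Definition~\ref{def:division} also removes the need for the Voronoi separator
theorem of~\cite{BH} in the Euclidean case.

\section{Preliminaries}

An \emph{exchange graph} is a graph on the vertex set $\calL\cup\calG$ in which
every client has a witness that is an edge. To prove
Theorem~\ref{thm:division}, we construct exchange graphs with small separators.

Let $0<\alpha,\beta<1$ and $K\ge1$. A graph has
\emph{$(\alpha,\beta,K)$-separators} if every set $Y$ of $m$ vertices can be
partitioned into sets $A,B,Z$, possibly empty, with no edge between $A$ and $B$,
such that
\[
  |A|,|B|\le(1-\beta)m\qquad\text{and}\qquad|Z|\le Km^{1-\alpha}.
\]
The following standard lemma is proved in Section~\ref{sec:postponed}.

\begin{lem}\label{lem:cover}
Fix $\alpha$ and $\beta$. Let $H$ have $(\alpha,\beta,K)$-separators and let
$0<\delta\le1$. For some integer $r\ge2$ with $r=O((K/\delta)^{1/\alpha})$,
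there are vertex sets of size at most $r$, and of total size at most
$(1+\delta)|V(H)|$, such that every vertex and every edge of $H$ lies within one
of them.
\end{lem}

When $H$ is an exchange graph, these sets (omitting empty ones) form an
$r$-division of overlap at most $\delta(|\calL|+|\calG|)$.

\subsection{Graph $r$-division}

\begin{theorem}[Alon, Seymour and Thomas~\cite{AST}]\label{thm:AST}
The vertices of an $m$-vertex graph with no $K_h$ minor can be partitioned into
$A,B,Z$, with no edge between $A$ and $B$, so that $|A|,|B|\le2m/3$ and
$|Z|\le h^{3/2}m^{1/2}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:division}(a)]
For some $h\ge3$, no graph of $\mathcal K$ has a $K_h$ minor. Represent each
center by a new leaf, attached to its location by an edge of length zero. This
creates no $K_h$ minor. A shortest-path forest rooted at the centers partitions
the vertices into connected \emph{cells}, one per center, so that each vertex
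lies in the cell of a center nearest to it. Contracting the cells gives a graph
$H$ on $\calL\cup\calG$ with no $K_h$ minor. By Theorem~\ref{thm:AST}, $H$ has
$(\frac12,\frac13,h^{3/2})$-separators.

It remains to check that $H$ is an exchange graph. Let $c$ be a client, with
nearest centers $x\in\calL$ and $y\in\calG$. If a vertex $w$ of a shortest
$c$-to-$x$ path lies in the cell of $z$, then
\[
  \dist(c,z)\le\dist(c,w)+\dist(w,z)\le\dist(c,w)+\dist(w,x)=\dist(c,x)\le D_c .
\]
The same holds with $y$ in place of $x$. Walk from $x$ to $c$ to $y$ along
shortest paths. At some step the walk passes from the cell of a center of
$\calL$ to the cell of a center of $\calG$. These two centers are adjacent in
$H$ and form a witness for $c$. Now apply Lemma~\ref{lem:cover}.
\end{proof}

\subsection{Euclidean $r$-division}

We use only the following packing bound, for $t>0$ and $\kappa\ge1$:
\begin{equation}\label{eq:packing}
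\text{a ball of radius $\kappa t$ holds at most $(4\kappa)^d$ points that are
pairwise more than $t$ apart.}
\end{equation}
In $\R^d$ this follows by comparing volumes. In doubling dimension at most $d$,
where every ball is covered by $2^d$ balls of half its radius, it follows by
halving the radius $\lceil\log_2(2\kappa)\rceil$ times. We may assume $d\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:division}(b)]
\emph{The graph.} Order $\calL$ so that each center is as far as possible from
the set of its predecessors. Let $\rho(u)$ be the distance from $u$ to that set,
with $\rho=\infty$ for the first center. Then $\rho$ is nonincreasing along the
order. So for every $\tau\ge0$ the centers with $\rho>\tau$ form a prefix; they
are pairwise more than $\tau$ apart, and every center of $\calL$ is within
$\tau$ of one of them. Define $\rho$ on $\calG$ in the same way. Let $H$ join
$u\in\calL$ to $v\in\calG$ whenever
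\[
  \min\{\rho(u),\rho(v)\}>\tfrac{\gamma}{4}\dist(u,v).
\]
Given a client $c$, take $\tau=\gamma D_c$. We find $u\in\calL$ and $v\in\calG$,
both with $\rho>\gamma D_c$ and both within $D_c+\gamma D_c$ of $c$. They form a
witness, and they are adjacent because $\dist(u,v)\le4D_c$. So $H$ is an
exchange graph.

\emph{Its separators.} By Lemma~\ref{lem:cover}, it suffices to show that $H$
has $(\alpha,\beta,K)$-separators for
\[
  \alpha=\frac1{d+1},\qquad\beta=\frac{1}{2\cdot16^d},\qquad
  K=\frac{3\cdot64^d}{\gamma}.
\]
Let $Y$ be a set of $m$ centers. If $m^\alpha\le K$, take $Z=Y$. Otherwise
$\beta m>2$ and $\gamma m^\alpha>1$. Among the closed balls that are centered in
$Y$ and hold at least $\beta m$ centers of $Y$, take one of least radius $t$,
say around $z$. At most two centers share a location, so $t>0$.
By~\eqref{eq:packing}, the centers of $Y$ within distance $2t$ of $z$ are
covered by $16^d$ balls of radius $t/2$ centered in $Y$. By the choice of $t$,
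they therefore number at most $16^d\beta m=m/2$.

Let $q=\lceil\gamma m^\alpha\rceil\le2\gamma m^\alpha$, and cut the annulus
$t<\dist(z,\cdot)\le2t$ into $q$ shells of width $t/q$. One of the shells holds
at most $m/q$ centers of $Y$. Let $B$ consist of the centers of $Y$ beyond this
shell. Let $Z$ consist of those in the shell, together with those on its inner
side that have a neighbor in $B$. Let $A$ be the rest of $Y$. Then no edge joins
$A$ to $B$, and $|A|\le m/2$ and $|B|\le(1-\beta)m$.

A center of $Z$ on the inner side has an edge longer than $t/q$, so it has
$\rho>\gamma t/(4q)$. By~\eqref{eq:packing}, each of $\calL$ and $\calG$ has at
most $(32q/\gamma)^d$ such centers within distance $2t$ of $z$. Hence
\[
  |Z|\le\frac mq+2\Bigl(\frac{32q}{\gamma}\Bigr)^d
  \le\Bigl(\frac1\gamma+2\cdot64^d\Bigr)m^{1-\alpha}\le Km^{1-\alpha}.\qedhere
\]
\end{proof}

\subsection{Properties of the $r$-divisions}

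Fix an $r$-division of $(\calL,\calG)$. A region $R$ \emph{opens} all the
centers of $R\cap\calG$, and it \emph{closes} those centers of $R\cap\calL$ that
lie in no other region. Its \emph{excess} $e(R)\in[-r,r]$ is the number of
centers it opens minus the number it closes. For a set $Q$ of regions, the
\emph{mixed solution} $\calM_Q$ is obtained from $\calL$ by carrying out the
openings and closings of all regions in $Q$. No center is closed by two regions,
so
\begin{equation}\label{eq:size}
  |\calM_Q|\le|\calL|+\sum_{R\in Q}e(R)\qquad\text{and}\qquad
  |\calM_Q\triangle\calL|\le r|Q| .
\end{equation}
Both bounds remain valid when centers at the same location are identified.

Consider a center that lies in $\mu$ regions, and so contributes $\mu-1$ to the
overlap. Its contribution to the total excess is $1+(\mu-1)$ if it is in
$\calG$, and at most $-1+(\mu-1)$ if it is in $\calL$. Therefore
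\begin{equation}\label{eq:excess}
  \sum_Re(R)\le|\calG|-|\calL|+\text{overlap}.
\end{equation}

\begin{lem}\label{lem:cost}
Partition the regions into groups in any way, and let $\calM_1,\dots,\calM_N$ be
the mixed solutions of the groups. Then
\[
  \sum_{j=1}^N\bigl(\conn(\calM_j)-\conn(\calL)\bigr)\le
  \conn(\calG)-\conn(\calL)+\frac{\eps}{40}\bigl(\conn(\calL)+\conn(\calG)\bigr).
\]
\end{lem}

\begin{proof}
Fix a client $c$ and let $m_c^j=\dist(c,\calM_j)^p$. We use three facts.
\begin{enumerate}
\item $m_c^j\le(1+\gamma)^p\max\{\ell_c,g_c\}$ for every $j$. Indeed, let $(u,v)$
be a witness contained in a region $R$. Only $R$ can close $u$, and $R$ opens
$v$, so every mixed solution contains $u$ or $v$.
\item $m_c^j\le\ell_c$ for every $j$ with at most one exception, since at most
one group closes the center of $\calL$ nearest to $c$.
\item $m_c^i\le g_c$ for some $i$, since some group opens the center of $\calG$
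nearest to $c$.
\end{enumerate}
If no index other than $i$ is an exception, then
$\sum_j(m_c^j-\ell_c)\le g_c-\ell_c$. Otherwise $i$ is not the exception, so
$m_c^i\le\min\{\ell_c,g_c\}$ and
\[
  \sum_j(m_c^j-\ell_c)\le\min\{\ell_c,g_c\}+(1+\gamma)^p\max\{\ell_c,g_c\}-2\ell_c .
\]
By convexity, $(1+\gamma)^p\le1+2^p\gamma=1+\eps/40$. In both cases the sum is
thus at most $g_c-\ell_c+\frac{\eps}{40}(\ell_c+g_c)$. Summing over $c$ proves
the lemma.
\end{proof}

The last lemma of this section accounts for the stopping rule.

\begin{lem}\label{lem:stop}
Let $\calL$ be the output of local search. Let $\calM_1,\dots,\calM_N$ be
feasible solutions with $N\le n/2$ and $|\calM_j\triangle\calL|\le s$ for all
$j$. If
\begin{equation}\label{eq:goal}
  \sum_{j=1}^N\bigl(\cost(\calM_j)-\cost(\calL)\bigr)\le
  \cost(\calG)-\cost(\calL)+\frac{\eps}{10}\bigl(\cost(\calL)+\cost(\calG)\bigr),
\end{equation}
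then $\cost(\calL)\le(1+\eps)\cost(\calG)$.
\end{lem}

\begin{proof}
Each term on the left is at least $-\frac{\eps}{n}\cost(\calL)$, so the sum is
at least $-\frac{\eps}{2}\cost(\calL)$. This gives
$(1-0.6\eps)\cost(\calL)\le(1+0.1\eps)\cost(\calG)$. Finally,
$1+0.1\eps\le(1+\eps)(1-0.6\eps)$ for $\eps\le1/2$.
\end{proof}

\section{Facility location: Proof of Theorem~\ref{thm:FL}}

We begin with the case that has no cardinality constraint. Let $\calL$ be the
output and $\calG$ an optimal solution. Each has at most $n$ centers. Take the
$r$-division of Theorem~\ref{thm:division}(a) with $\delta=\eps/10$, so that
$r=O(\eps^{-2})$. It has at most $(1+\delta)2n\le4n$ regions. Collect them into
$N\le\lceil n/4\rceil\le n/2$ groups of at most $16$ regions each.
By~\eqref{eq:size} and~\eqref{eq:excess}, the mixed solutions satisfy
$|\calM_j\triangle\calL|\le16r$ and
\[
  \sum_j\bigl(f|\calM_j|-f|\calL|\bigr)\le
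  f|\calG|-f|\calL|+\frac{\eps}{10}\bigl(f|\calL|+f|\calG|\bigr).
\]
Adding the inequality of Lemma~\ref{lem:cost} gives~\eqref{eq:goal}. So
Lemma~\ref{lem:stop} proves the theorem for every $s\ge16r$.\qed

\section{Clusters: Proof of Theorems~\ref{thm:euclid} and~\ref{thm:graphs}}

We need two more lemmas. The first shows that isolated pairs are witnesses for
the clients that use them.

\begin{lem}\label{lem:pair}
Let $(u,v)$ be an isolated pair, and let $x\in\calL$ and $y\in\calG$ be within
distance $D$ of a client $c$. If $x=u$ or $y=v$, then both $u$ and $v$ are within
distance $(1+\gamma)D$ of $c$.
\end{lem}

\begin{proof}
This is clear if both equalities hold. If exactly one holds, then
$\dist(x,y)\ge\sigma(v)/2$. Indeed, if $y=v$ then $x\notin B(v)$; and if $x=u$
then $x\in B(v)$ while $\dist(v,y)\ge\sigma(v)$. Hence
$\dist(u,v)\le\gamma\dist(x,y)/2\le\gamma D$. Since one of $u,v$ is within $D$
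of $c$, the lemma follows.
\end{proof}

\begin{lem}[Balancing]\label{lem:balance}
Let $r$ be a positive integer. Any list of integers in $[-r,r]$ with sum at most
$0$ can be partitioned into groups of at most $2r$ terms, each with sum at most
$0$.
\end{lem}

\begin{proof}
Append ones until the sum is $0$, and partition the list into minimal nonempty
groups of sum $0$. Order each group by taking a nonnegative term when the running
sum is at most $0$, and a negative term otherwise. Such a term is available
because the group sums to $0$. The running sums stay in $(-r,r]$, and by
minimality those of the nonempty prefixes are distinct. So the group has at most
$2r$ terms. Now remove the appended ones.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:euclid} and~\ref{thm:graphs}]
Let $\calL$ be the output. We may assume $\cost(\calL)>0$, and then
$|\calL|=k<n$. To see this, let $c$ be a most expensive client. If $|\calL|<k$,
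we can add a center at $c$. If $|\calL|\ge n$, we can move to $c$ a center that
the other $n-1$ clients do not need. Either step saves at least
$\cost(\calL)/n$, so the algorithm would not have stopped.

Let $\calG$ be any feasible solution, padded to have exactly $k$ centers. Take
$m$, $\delta$ and $S_0$ from Theorem~\ref{thm:delete}, and let
$\calG_1=\calG-S_0$. Isolation will always refer to $\calL$ and $\calG$.

\emph{The regions.} Let $\calL'$ and $\calG'$ be the sets of unpaired centers in
$\calL$ and $\calG_1$. They have sizes $m$ and $m-|S_0|$, and both are nonempty
unless $m=0$. Take the $r$-division of $(\calL',\calG')$ given by
Theorem~\ref{thm:division}, or no regions if $m=0$. Its overlap is an integer
not exceeding $2\delta m$, so it is at most $|S_0|$. Add each isolated pair as a
further region.

The result is an $r$-division of $(\calL,\calG_1)$ with the same overlap. Indeed,
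let $c$ be a client, with nearest centers $x\in\calL$ and $y\in\calG_1$. If $x$
or $y$ belongs to an isolated pair, that pair is a witness by
Lemma~\ref{lem:pair}. Otherwise $x\in\calL'$ and $y\in\calG'$. Then $D_c$ is the
same for $(\calL',\calG')$ as for $(\calL,\calG_1)$, so the division of
$(\calL',\calG')$ supplies a witness.

\emph{The swaps.} We have $|\calG_1|=k-|S_0|$. So there are at most $2k\le2n$
regions, and by~\eqref{eq:excess} their total excess is at most $0$.
Lemma~\ref{lem:balance} partitions them into groups of at most $2r$ regions, each
with total excess at most $0$. Merge these groups eight at a time, leaving
$N\le\lceil n/4\rceil\le n/2$ groups. By~\eqref{eq:size}, their mixed solutions
satisfy $|\calM_j|\le k$ and $|\calM_j\triangle\calL|\le16r^2$.

\emph{The cost.} Let $W=\cost(\calL)+\cost(\calG)$. Theorem~\ref{thm:delete}
gives $\cost(\calG_1)\le\cost(\calG)+\gamma W$. Applying Lemma~\ref{lem:cost} to
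$(\calL,\calG_1)$, we get
\[
  \sum_j\bigl(\cost(\calM_j)-\cost(\calL)\bigr)\le
  \cost(\calG)-\cost(\calL)+\gamma W+\frac{\eps}{40}(1+\gamma)W .
\]
As $\gamma\le\eps/40$, this implies~\eqref{eq:goal}. By Lemma~\ref{lem:stop},
$\cost(\calL)\le(1+\eps)\cost(\calG)$ whenever $s\ge16r^2$. Since
$\gamma=\Theta(\eps)$ and $\delta=\Theta(\eps^{p+1})$, we have
$16r^2=O(\eps^{-4(p+1)})$ for graphs and $16r^2=O(\eps^{-2(p+2)(d+1)})$ in
dimension $d$.
\end{proof}

\section{Reducing the number of clusters: Proof of Theorem~\ref{thm:delete}}

We may assume $m>0$, which forces $|\calG|\ge2$. Let $v\in\calG$ be unpaired.
Since the balls are disjoint, every center of $\calL$ in $B(v)$ is unpaired too,
and it lies in no other ball. So at most $m/2$ of the unpaired centers $v$ have
two or more centers of $\calL$ in $B(v)$. Each of the remaining ones, at least
$m/2$ in number, satisfies
\begin{equation}\label{eq:loose}
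  \sigma(v)\le\frac4\gamma\,\dist(v,\calL),
\end{equation}
since otherwise it would form an isolated pair with its nearest center in
$\calL$.

Properly two-color a minimum spanning tree of $\calG$. At every $v$ the tree has
an edge of length $\sigma(v)$, so $v$ is at distance $\sigma(v)$ from a center of
the other color. One color class contains a set $T$ of at least $m/4$ unpaired
centers that satisfy~\eqref{eq:loose}.

Assign each client to a nearest center of $\calG$, and let the \emph{weight} of a
center be the sum of $\ell_c+g_c$ over its clients. The weights add up to
$W=\conn(\calL)+\conn(\calG)$. Let $S_0$ consist of the $\lfloor2\delta m\rfloor$
lightest centers of $T$. This is at most an $8\delta$ fraction of $T$, so $S_0$
has weight at most $8\delta W$.

Deleting $S_0$ leaves the other color class intact. A client $c$ of a center
$v\in S_0$ has $\dist(v,\calL)\le2D_c$, so by~\eqref{eq:loose}
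\[
  \dist(c,\calG-S_0)\le\dist(c,v)+\sigma(v)\le D_c+\frac8\gamma D_c\le\frac9\gamma D_c .
\]
Its new cost is thus at most $(9/\gamma)^p(\ell_c+g_c)$. The other clients are
unaffected, so the total increase is at most
$(9/\gamma)^p\cdot8\delta W=\gamma W$.\qed

\section{Postponed proof: Lemma~\ref{lem:cover}}\label{sec:postponed}

Let $\theta=1/(1-\beta/2)$, and let $r\ge2$ be the least integer with
$Kr^{-\alpha}\le\frac\delta2(1-\theta^{-\alpha})$. Then
$r=O((K/\delta)^{1/\alpha})$ and $Kr^{-\alpha}\le1-\theta^{-1}=\beta/2$. Put
\[
  P_j=\prod_{i=0}^{j-1}\bigl(1+K(r\theta^i)^{-\alpha}\bigr)
  \le\exp\Bigl(\frac{Kr^{-\alpha}}{1-\theta^{-\alpha}}\Bigr)
  \le e^{\delta/2}\le1+\delta .
\]
We show by induction on $j$ that if $|Y|=m\le r\theta^j$, then the vertices and
edges of $H[Y]$ are covered by sets of size at most $r$ and of total size at most
$P_jm$. For $j=0$, use $Y$ itself. For the step, it suffices to consider
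$r\theta^j<m\le r\theta^{j+1}$. Partition $Y$ into $A,B,Z$ by a separator. Then
\[
  |Z|\le K(r\theta^j)^{-\alpha}m\le\beta m/2 ,
\]
so each of $A\cup Z$ and $B\cup Z$ has at most $m/\theta\le r\theta^j$ vertices.
Every vertex and edge of $H[Y]$ lies within one of these two sets. Covering both
by induction gives total size at most $P_j(m+|Z|)\le P_{j+1}m$. Taking $Y=V(H)$
proves the lemma.\qed

\end{document}
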